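\documentclass[nofootinbib,eqsecnum,prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scri}{{\cal I}}
\newcommand{\pf}{\noindent{\bf Proof}.\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\begin{document}

\title{Topological censorship with a sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological censorship theorem says that a traversable wormhole violates the averaged null energy condition, but not by how much. We find the sharp amount, assuming neither symmetry nor stationarity. Every asymptotically flat, globally hyperbolic traversable wormhole carries an achronal family of complete null geodesics that maps the sky of one end onto the sky of the other and preserves solid angle. If the null energy condition holds outside mouths of area at most $4\pi a_-^2$ and $4\pi a_+^2$, the mean of $\int T_{\alpha\beta}k^\alpha k^\beta d\lambda$ over this family is at most $-1/(2\pi G\sqrt{a_-a_+})$, for rays of unit asymptotic energy. The constant is optimal. A weighted form of the bound holds with no energy condition at all. Topological censorship follows without the generic condition and without any condition on half-geodesics.
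\end{abstract}

\maketitle

\section{Introduction}

The Einstein equation admits spaces of any topology, and what keeps light from passing through that topology is the sign of the energy. This is the content of the topological censorship theorem of Friedman, Schleich and Witt~\cite{fsw} and of Galloway's version of it~\cite{galloway}, both reviewed by Friedman and Higuchi~\cite{fh}. The hypothesis is the averaged null energy condition (ANEC),
\be
\int_\gamma T_{\alpha\beta}k^\alpha k^\beta\,d\lambda\geq0 ,
\label{anec}
\ee
where $\lambda$ is an affine parameter on a null geodesic $\gamma$ and $k^\alpha$ is its tangent.

Quantum fields can violate (\ref{anec}), so one wants to know how large a violation a wormhole needs. For a static, spherically symmetric wormhole the answer is known, because one can integrate along a radial ray. A general wormhole has no radial rays. It may be distorted, it may rotate, and it may be open for only a short time. Could one of these features make it much cheaper than a spherical wormhole of the same size?

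We show that none of them can. Our main result, Theorem~\ref{thm:area}, gives the spherical bound, with the same constant, for a general wormhole. The proof constructs a substitute for the radial rays: an achronal family of null geodesics that is distributed uniformly over the sky at both ends. Section~\ref{sec:results} describes earlier work and states the theorems. Sections~\ref{sec:fastest} and~\ref{sec:focus} contain the proofs. In Sect.~\ref{sec:impl} we show that the constant is optimal and draw some consequences.

Metrics are smooth and have signature $-+++$. We write $R_{kk}=R_{\alpha\beta}k^\alpha k^\beta$ and $T_{kk}=T_{\alpha\beta}k^\alpha k^\beta$. The theorems concern $R_{kk}$, and the field equation enters only through $R_{kk}=8\pi G\,T_{kk}$.

\section{Quantitative topological censorship}
\label{sec:results}

\subsection{Earlier results}

Rigorous proofs of topological censorship use the pointwise null energy condition, or its average on half-geodesics that start near infinity~\cite{gsww,cg}. Graham and Olum~\cite{go} use the ANEC only on complete achronal geodesics, but they add the null generic condition. Their proof, like the one outlined in Ref.~\cite{fh}, rests on the fastest-curve argument of Penrose, Sorkin and Woolgar~\cite{psw}. These theorems determine the sign of the violation and nothing more.

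The closest quantitative result is due to Visser, Kar and Dadhich~\cite{vkd}. For static, spherically symmetric wormholes that are Schwarzschild outside a radius $a$, they find on radial rays
\be
\int T_{kk}\,d\lambda<-\frac{1}{2\pi G a}
\label{vkd}
\ee
(their Eq.~(17); see also Ref.~\cite{visser}). They also show that a volume integral of the violation can be made arbitrarily small. Yurtsever~\cite{yurtsever} studied what a lower bound on the ANEC integral would imply for static wormholes. Without symmetry, Hochberg and Visser~\cite{hv} and Ida and Hayward~\cite{ih} obtained local constraints at and near a throat. For constraints from quantum energy inequalities, see Refs.~\cite{fr96,fewrom,kontou}. The size of the ANEC violation has recently been studied for homogeneous bouncing cosmologies as well~\cite{zz}. We know of no earlier bound like (\ref{vkd}) for general wormholes.

\subsection{Wormhole spacetimes}

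Let $M,g$ be a connected, globally hyperbolic, four-dimensional spacetime.

\medskip
\noindent{\em Definition}. A closed region $E\subset M$, bounded by a smooth timelike hypersurface $C$, is an {\em asymptotically flat end} if it has the following properties.

\noindent(a) One can attach to $E$ a past boundary $\scri^-$ and a future boundary $\scri^+$, disjoint from $C$, to which $\hat g=\Omega^2g$ extends as a smooth Lorentzian metric. The smooth function $\Omega$ is positive on $E$, while $\Omega=0$ and $d\Omega\neq0$ on $\scri^\pm$. The boundaries are null hypersurfaces ${\bf R}\times S^2$, with coordinates $(v,x)$ on $\scri^-$ and $(u,y)$ on $\scri^+$. Their generators are the lines of constant $x$ or $y$, and $\hat g$ induces the unit round metric on $S^2$.

\noindent(b) The coordinates $v$ and $u$ extend to smooth functions on $E\cup\scri^-$ and $E\cup\scri^+$, respectively, that increase to the future and have timelike gradients. They are proper, meaning that the preimage of a compact interval is compact.

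\noindent(c) Each point of $E$ is joined, by timelike curves in $E\cup\scri^\pm$, to every generator of $\scri^-$ and of $\scri^+$.
\medskip

Condition (b) says that the end has hyperboloidal foliations, and (c) says that it contains no horizon. The region $r\geq r_0$ of the Minkowski, Schwarzschild or Kerr spacetime is an end for large $r_0$. One takes $\Omega=1/r$ and adds suitable multiples of $1/r$ to the usual advanced and retarded times.

We call $M,g$ a {\em traversable wormhole} if it has two disjoint ends $E_-$ and $E_+$, and at least one causal curve runs from past null infinity of $E_-$ to future null infinity of $E_+$. From now on $\scri^-$ and $\scri^+$ denote these two boundaries. We extend $\Omega$ to a smooth positive function on $M$ and set $\overline M=M\cup\scri^-\cup\scri^+$. Nothing else is assumed about the region between the ends. A handle attached to a single universe is treated in Sect.~\ref{sec:doc} by passing to the universal cover.

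A null geodesic from $\scri^-$ to $\scri^+$ is complete. Its initial and final energies are the positive numbers
\be
\omega_\pm=\lim_{\lambda\to\pm\infty}\left|\frac{d}{d\lambda}\frac1\Omega\right| .
\ee
They differ in general. We normalize $\lambda$ by
\be
\omega_-\omega_+=1,
\label{norm}
\ee
which is the usual unit-energy normalization when there is no net redshift. The geodesic has endpoints $p=(v,x)$ and $q=(u,y)$, and we regard $x$ and $y$ as its positions on the two skies. Let $\nu$ be the round measure on $S^2$ with total mass one.

\medskip
\noindent{\em Definition}. A {\em balanced congruence} is a compact family $\Gamma$ of null geodesics from $\scri^-$ to $\scri^+$, together with a probability measure $\mu$ on $\Gamma$, such that

\noindent(i) the union of the geodesics, endpoints included, is achronal in $\overline M$;

\noindent(ii) each of the maps $x,y:\Gamma\to S^2$ carries $\mu$ to $\nu$.
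\medskip

In a static spherical wormhole, the radial rays that leave $\scri^-$ at one advanced time form a balanced congruence. Angle brackets will denote averages with respect to $\mu$.

\subsection{The theorems}

\begin{thm}\label{thm:weighted}
Every traversable wormhole has a balanced congruence. In any balanced congruence, $\mu$-almost every geodesic is the central ray of an infinitesimal pencil of its neighbors that has no twist and no focal point, and that subtends the same nonzero solid angle at $\scri^-$ and at $\scri^+$. Let $r^2(\lambda)$ be the cross-sectional area of the pencil per unit solid angle, and let $\sigma$ be its shear. Then, with all integrals absolutely convergent,
\begin{align}
\int r\,R_{kk}\,d\lambda&=-2(\omega_-+\omega_+)-\int r\,|\sigma|^2d\lambda\ \leq\ -4,
\label{weighted}\\
\int R_{kk}\,d\lambda&=-\int\left(2\frac{r'^2}{r^2}+|\sigma|^2\right)d\lambda\ <\ 0 .
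\label{plain}
\end{align}
\end{thm}

No energy condition is assumed here, and the number $-4$ does not depend on the wormhole. It is attained by radial rays in a static spherical wormhole with $\omega_-=\omega_+$.

A bound on the unweighted integral needs a length, which is supplied by the mouths. Let $O_-$ and $O_+$ be disjoint open subsets of $M$ such that $O_\pm\cup\scri^\pm$ is a neighborhood of $\scri^\pm$ in $\overline M$. Suppose that their boundaries $W_\pm$ in $M$ are smooth timelike hypersurfaces, not necessarily connected. We call $O_\pm$ the {\em exteriors} and $W_\pm$ the {\em mouths}.

A mouth $W$ has {\em radius at most} $a$ if every Borel subset of $W$ that is achronal in $W$, and is covered by finitely many $C^1$ surfaces in $W$, has area at most $4\pi a^2$. (The tangent planes of such a set are almost everywhere spacelike or null, so its area is defined.) For a stationary mouth one can take $4\pi a^2$ to be the area of the space of Killing orbits. Indeed, an achronal set meets each orbit at most once, and its induced metric is bounded by that of the orbit space. By the same argument, a spherical mouth has radius at most $a$ if its areal radius never exceeds $a$.

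\begin{thm}[Quantitative topological censorship]\label{thm:area}
Let a traversable wormhole have mouths of radii at most $a_-$ and $a_+$, and suppose that $R_{kk}\geq0$ for all null vectors in the exteriors. Then every balanced congruence satisfies
\be
\left\langle\int R_{kk}\,d\lambda\right\rangle\leq-\frac{4}{\sqrt{a_-a_+}} .
\label{main}
\ee
If $\omega_\pm$ are constant on $\Gamma$, then moreover
\be
\left\langle\int R_{kk}\,d\lambda\right\rangle\leq-\frac{2\omega_-}{a_-}-\frac{2\omega_+}{a_+} .
\label{mainstat}
\ee
In particular, in Einstein gravity there are complete achronal null geodesics through the wormhole on which
\be
\int T_{kk}\,d\lambda\leq-\frac{1}{2\pi G\sqrt{a_-a_+}} .
\label{mainT}
\ee
\end{thm}

The energies are constant on $\Gamma$ when there is a Killing field that is a time translation in the asymptotic frames of both ends. For $a_-=a_+$, the bound (\ref{mainT}) has the constant of (\ref{vkd}). The next theorem shows that this constant cannot be improved, even if one asks for only a single geodesic.

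\begin{thm}\label{thm:sharp}
For any $a_-,a_+,\epsilon>0$ there is a traversable wormhole, with flat exteriors and mouths of radii $a_\pm$, in which every achronal null geodesic from $\scri^-$ to $\scri^+$ has $\omega_\pm=1$ and
\be
\int R_{kk}\,d\lambda\geq-\frac2{a_-}-\frac2{a_+}-\epsilon .
\ee
\end{thm}

Several ideas in the proofs come from other subjects. Obtaining a sharp area inequality from a map onto a round model is the strategy of Gromov's and Brendle's proofs of isoperimetric inequalities~\cite{gromov,brendle}. Finding a balanced congruence amounts to solving a generated Jacobian equation~\cite{trudinger}, or a stable matching problem~\cite{ns}. Our existence proof adapts the discrete approximation of Caffarelli and Oliker~\cite{co} and a smoothing used in matching theory~\cite{gkw}. The regularity argument follows the treatment of horizons by Chru\'sciel, Delay, Galloway and Howard~\cite{cdgh}. Optimal transport along a given null hypersurface has been used to characterize the null energy condition~\cite{ketterer,cmm}. Here the transport problem is posed at infinity, and its role is to select the hypersurface.

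\section{Fastest curves}
\label{sec:fastest}

\subsection{The arrival time}

Extend $\overline M,\hat g$ by thin collars across $\scri^\pm$. A causal curve can cross a null hypersurface in only one direction, so a causal curve with both endpoints in $\overline M$ stays in $\overline M$. We may therefore use elementary causal theory~\cite{he} at boundary points. We write $p\leq q$ if a future-directed causal curve runs from $p$ to $q$, and $p\ll q$ if a timelike one does. The relation $\ll$ is open, and a causal curve that is not an unbroken null geodesic has endpoints related by $\ll$. We also fix a smooth time function $t$ on $M$ with timelike gradient~\cite{bs}.

\begin{lemma}\label{lem:compact}
For any $v_0$ and $u_0$, the causal curves from $\scri^-\cap\{v\geq v_0\}$ to $\scri^+\cap\{u\leq u_0\}$ lie in a compact subset of $\overline M$. Every sequence of them has a subsequence that converges uniformly to such a curve.
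\end{lemma}

\pf Let $C_\pm$ be the boundaries of $E_\pm$. The sets $S_-=C_-\cap\{v=v_0\}$ and $S_+=C_+\cap\{u=u_0\}$ are compact. By (b) and strong causality, a past-inextendible timelike curve in $C_-$ that starts at $v\geq v_0$ must reach $S_-$. Hence
\be
C_-\cap\{v\geq v_0\}\subset J^+(S_-),
\label{tube}
\ee
and likewise $C_+\cap\{u\leq u_0\}\subset J^-(S_+)$.

Cut one of the curves at its first meeting with $C_-$ and at its last meeting with $C_+$. The middle piece lies in $K=J^+(S_-)\cap J^-(S_+)$, which is compact by global hyperbolicity. The first piece lies in the part of $E_-\cup\scri^-$ where $v_0\leq v\leq\max_{K\cap C_-}v$, and this is compact by (b). The last piece is treated in the same way.

On these three compact sets, $v$, $t$ and $u$ respectively have timelike gradients. The curves thus have uniformly bounded length in an auxiliary Riemannian metric, and the Arzel\`a--Ascoli theorem gives a causal limit curve. \epf

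For $p\in\scri^-$ and $y\in S^2$, define the {\em arrival time}
\be
\tau(p,y)=\inf\{u:\ p\leq(u,y)\},
\ee
with $\tau=+\infty$ if the generator $y$ is never reached. It is nondecreasing as $p$ moves to the future along its generator.

\begin{lemma}\label{lem:tau}
The function $\tau$ is continuous, with values in $(-\infty,+\infty]$, and $p\ll(u,y)$ if and only if $u>\tau(p,y)$. When $\tau(p,y)$ is finite, there is a causal curve from $p$ to $(\tau(p,y),y)$. Every such curve is a null geodesic that is transverse to $\scri^\pm$ and whose interior is a complete null geodesic of $M,g$.
\end{lemma}

\pf By Lemma~\ref{lem:compact}, $\tau>-\infty$, a finite infimum is attained, and $\tau$ is lower semicontinuous. If $u>\tau(p,y)$, follow a causal curve to $(\tau(p,y),y)$ and then the generator. The result is not an unbroken null geodesic, so $p\ll(u,y)$. Because $\ll$ is open, the converse holds and $\tau$ is upper semicontinuous.

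A causal curve from $p$ to $(\tau(p,y),y)$ is therefore an unbroken null geodesic of $\hat g$. It is transverse to $\scri^\pm$, since a null geodesic tangent to a null hypersurface stays in it. If $s$ is its affine parameter for $\hat g$, then $d\lambda=\Omega^{-2}ds$. Since $\Omega$ has a simple zero at each endpoint, $\lambda$ ranges over all of ${\bf R}$. \epf

Let $p_0=(v_0,x_1)$ be the initial point of some causal curve that reaches $\scri^+$. The curve passes through $E_+$, so $\tau(p_0,y)$ is finite for every $y$, by (c). Let $u_0$ be its maximum over $y$. We need two comparisons with $p_0$.

First, there is a $v_1<v_0$ such that
\be
\tau((v,x),y)<\tau(p_0,y)\qquad\hbox{for all $v\leq v_1$ and all $x,y$}.
\label{early}
\ee
To see this, take $z\in S_-$ and $x\in S^2$. By (c), $(v,x)\ll z$ for some $v$, and the relation persists for nearby $z,x$ and for smaller $v$. Since $S_-\times S^2$ is compact, one value $v_1$ serves for all $z$ and $x$. By (\ref{tube}), every causal curve from $p_0$ to $\scri^+$ meets $J^+(S_-)$. Thus $(v,x)\ll(\tau(p_0,y),y)$ for $v\leq v_1$, which is (\ref{early}).

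Second, Lemma~\ref{lem:compact} implies that $\tau((v,x),y)\to+\infty$ as $v\to\infty$, uniformly in $x$ and $y$. In particular, there is a $v_2>v_0$ such that
\be
\tau((v,x),y)>u_0\geq\tau(p_0,y)\qquad\hbox{for all $v\geq v_2$ and all $x,y$}.
\label{late}
\ee

\subsection{Existence of a balanced congruence}

Imagine $n$ sources, spread evenly over the past sky, each of which emits one flash. We adjust the emission times until each flash is the first to arrive on a fraction $1/n$ of the future sky, and then let $n\to\infty$. To avoid ties, we replace ``first to arrive'' by a smooth weight.

\begin{lemma}\label{lem:exist}
A balanced congruence exists.
\end{lemma}

\pf Choose a sequence $x_1,x_2,\dots$, starting with the $x_1$ above, that is equidistributed with respect to $\nu$. Fix $n\geq2$. For $f=(f_1,\dots,f_n)$ with $f_1=v_0$, put $p_i=(f_i,x_i)$, so that $p_1=p_0$, and define
\be
\chi_i(y)=\frac{e^{-n\tau(p_i,y)}}{\sum_{j}e^{-n\tau(p_j,y)}},\qquad m_i(f)=\int\chi_i\,d\nu .
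\ee
Here $e^{-\infty}=0$, and the denominator is positive because $\tau(p_0,y)$ is finite. The $m_i$ are continuous in $f$ and sum to one. Lowering $f_i$ does not increase $m_j$ for $j\neq i$.

Let $F$ be the closed set of $f$ for which $m_i\leq1/n$ for all $i\geq2$. It is not empty, since $m_i\to0$ as $f_i\to\infty$. For $f\in F$ and $i\geq2$ we have $m_1\geq1/n\geq m_i$. This forces $f_i>v_1$, for otherwise (\ref{early}) would give $\chi_i>\chi_1$ everywhere. The sum $\sum_if_i$ therefore attains a minimum on $F$.

If $m_i<1/n$ at the minimum for some $i\geq2$, we could lower $f_i$ slightly and stay in $F$. Hence $m_i=1/n$ for all $i\geq2$, and so also for $i=1$. It follows that $f_i<v_2$, for otherwise (\ref{late}) would give $\chi_i<\chi_1$ everywhere.

With this $f$, define the probability measure
\be
\pi_n=\sum_i\delta_{p_i}\otimes(\chi_i\,\nu)
\ee
on the compact set of pairs $(p,y)$ with $v_1\leq v\leq v_2$. Its $y$-marginal is $\nu$, and its $x$-marginal is $n^{-1}\sum_i\delta_{x_i}$. A subsequence converges weakly to a measure $\pi$ whose $x$- and $y$-marginals are both $\nu$.

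We claim that any two points $(p,y)$ and $(p',y')$ of the support of $\pi$ satisfy
\be
\tau(p',y')\leq\min\{u_0,\ \tau(p,y')\}.
\label{stable}
\ee
Let $h_n(y)=\min_i\tau(p_i,y)\leq u_0$, and let $\delta>0$. Since $\chi_i\leq e^{-n[\tau(p_i,y)-h_n(y)]}$, the set where $\tau>h_n+\delta$ has $\pi_n$-measure at most $ne^{-n\delta}$, which tends to zero. For large $n$ in the subsequence, any given neighborhood of $(p',y')$ therefore contains a point $(p_j,\tilde y)$ with $\tau(p_j,\tilde y)\leq h_n(\tilde y)+\delta$. Any given neighborhood of $p$ also contains some $p_i$. Thus
\be
\tau(p_j,\tilde y)\leq\min\{u_0,\ \tau(p_i,\tilde y)\}+\delta .
\ee
Shrinking the neighborhoods and $\delta$, and using the continuity of $\tau$, we obtain (\ref{stable}).

Let $\Gamma$ consist of all causal curves from $p$ to $(\tau(p,y),y)$, with $(p,y)$ in the support of $\pi$. By Lemma~\ref{lem:tau} they are null geodesics. By Lemma~\ref{lem:compact} and the continuity of $\tau$, the family is compact. (Uniform convergence of geodesics implies convergence of their tangent directions.) The map from $\Gamma$ to the support of $\pi$ is a continuous surjection of compact metric spaces, so $\pi$ is the image of a probability measure $\mu$ on $\Gamma$. This gives (ii).

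Finally, suppose that a timelike curve ran from a point of $\gamma\in\Gamma$ to a point of $\gamma'\in\Gamma$. Then $p\ll q'$, so $\tau(p,y')<\tau(p',y')$, contrary to (\ref{stable}). This gives (i). \epf

\section{Focusing}
\label{sec:focus}

In this section $\Gamma,\mu$ is any balanced congruence, and $N$ is the union of its geodesics in $M$. The set $N$ need not be a hypersurface, so we must justify the use of the Raychaudhuri equation on it.

\subsection{Regularity of the congruence}

Two distinct members of $\Gamma$ cannot meet in $M$, because switching from one to the other would give a broken causal curve and contradict (i). Each $z\in N$ thus lies on one geodesic. By compactness, this geodesic and its direction $k$ depend continuously on $z$.

\begin{lemma}\label{lem:c11}
Near any of its points, $N$ is contained in a $C^{1,1}$ hypersurface whose tangent space at each $z\in N$ is $k^\perp$. In particular, the direction of $k$ is a locally Lipschitz function on $N$.
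\end{lemma}

\pf Use coordinates $(t,\xi)$, $\xi\in{\bf R}^3$, near the given point, with $\partial_t$ timelike. For $z=(t,\xi)\in N$, go a small fixed parameter distance backward and forward along the geodesic through $z$, to points $b^-$ and $b^+$. Near $z$, the future light cone of $b^-$ and the past light cone of $b^+$ are graphs of smooth functions $\phi^+_z$ and $\phi^-_z$ of the spatial coordinates. Both are tangent to $k^\perp$ at $z$. Call their common slope there $P$. These functions depend smoothly on $z$ and $k$. For $z$ in a small enough neighborhood, they are therefore defined on a fixed, much larger ball and have uniformly bounded second derivatives there.

Let $z'=(t',\xi')$ be another such point, with slope $P'$. If $\phi^-_{z'}>\phi^+_z$ anywhere, a timelike curve would join the geodesic through $z$ to the one through $z'$. Hence $\phi^-_{z'}\leq\phi^+_z$, and Taylor's theorem gives a constant $c$ such that, for all $\eta$ in the ball,
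\be
t'+P'\cdot(\eta-\xi')-c|\eta-\xi'|^2\leq t+P\cdot(\eta-\xi)+c|\eta-\xi|^2 .
\label{cones}
\ee
The same holds with $z$ and $z'$ exchanged. Put $d=|\xi'-\xi|$. Setting $\eta=\xi'$ in both inequalities gives
\be
|t'-t-P\cdot(\xi'-\xi)|\leq c\,d^2 .
\label{whit1}
\ee
Setting $\eta=\xi'+d\,e$ in (\ref{cones}), with $e$ the unit vector along $P'-P$, then gives
\be
|P'-P|\leq6c\,d .
\label{whit2}
\ee
By Whitney's extension theorem (Ref.~\cite{stein}, Ch.~VI), conditions (\ref{whit1}) and (\ref{whit2}) imply that there is a function $\phi$ on ${\bf R}^3$, with Lipschitz gradient, such that $\phi(\xi)=t$ and $\nabla\phi(\xi)=P$ at all these points. Its graph is the required hypersurface. \epf

Fix $\gamma_0\in\Gamma$ and a level set of $t$ that it crosses. Near the crossing, the hypersurface of Lemma~\ref{lem:c11} cuts the level set in a $C^{1,1}$ surface, which we write as a graph $\xi^3=\zeta(w)$ over a small disk in ${\bf R}^2$. Let $\gamma_w$ be the null geodesic normal to this surface at $w$, in the family of normals that contains $\gamma_0$. It depends smoothly on $(w,\zeta,\nabla\zeta)$. By transversality it runs from $\scri^-$ to $\scri^+$, and its endpoints are Lipschitz functions of $w$.

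The members of $\Gamma$ near $\gamma_0$ are the $\gamma_w$ with $w$ in a relatively closed subset $D$ of the disk. Finitely many such charts cover $\Gamma$, and we assign each geodesic to the first chart that contains it. Call $\gamma_w\in\Gamma$ {\em regular} if $w$ is a point of density of $D$ and $\nabla\zeta$ is differentiable at $w$. By the theorems of Lebesgue and Rademacher~\cite{eg}, almost every $w\in D$ has these properties.

At a regular geodesic the Hessian of $\zeta$ is symmetric, and the derivative of $w\mapsto\gamma_w$ is the same as for the smooth surface defined by the quadratic Taylor polynomial of $\zeta$. This derivative therefore consists of Jacobi fields orthogonal to $k$. In a parallel orthonormal frame of $k^\perp/k$ they form a $2\times2$ matrix $J(\lambda)$, which is invertible on the initial surface. The matrix $J'J^{-1}$ is symmetric wherever it is defined, so the pencil has no twist. Its cross-sectional area is $|\det J|\,d^2w$.

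\begin{lemma}\label{lem:nofocal}
Along a regular geodesic, $J(\lambda)$ is invertible for all $\lambda$.
\end{lemma}

\pf Suppose that $J(\lambda_1)X=0$ for a unit vector $X$. Since $w$ is a point of density, there are $w_i\in D$ with $\epsilon_i=|w_i-w|\to0$ and $(w_i-w)/\epsilon_i\to X$. Then $\gamma_{w_i}$ crosses the level set of $t$ through $\gamma_w(\lambda_1)$ at a distance $o(\epsilon_i)$ from that point. By Lemma~\ref{lem:c11}, applied at $\gamma_w(\lambda_1)$, the directions of the two geodesics also differ there by $o(\epsilon_i)$. Smooth dependence on initial data gives $|w_i-w|=o(\epsilon_i)$, a contradiction. \epf

\subsection{Equality of solid angles}

At a regular geodesic, let $j_-$ and $j_+$ be the absolute Jacobians of $w\mapsto x$ and $w\mapsto y$, measured with the unit round metric. The pencil subtends the solid angles $j_\pm\,d^2w$ at $\scri^\pm$.

\begin{lemma}\label{lem:angle}
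There is a Borel set $\Gamma_0$ of regular geodesics, with $\mu(\Gamma_0)=1$, on which $j_-=j_+=:j>0$ and
\be
d\mu=\frac{j}{4\pi}\,d^2w .
\label{density}
\ee
\end{lemma}

\pf Let $B$ be the set of geodesics that are not regular or have $j_+=0$. The area formula for Lipschitz maps~\cite{eg} gives $\nu(y(B))=0$, so $\mu(B)=0$ by (ii). The same argument applies to $j_-$. Hence the set $\Gamma_1$ of regular geodesics with $j_\pm>0$ has full measure.

We show that $y$ is one-to-one on $\Gamma_1$. Suppose that distinct $\gamma,\gamma'\in\Gamma_1$ end on the same generator. They must end at the same point $q$. Otherwise, the one that arrives first, continued along the generator, would be a broken causal curve to the endpoint of the other, contrary to (i). Their tangents $\hat k$ and $\hat k'$ at $q$ are then not parallel.

Write $\gamma=\gamma_w$, and let $\Pi$ be the image of the derivative of the endpoint map $w\mapsto q(w)$. Since $j_+>0$, it is a spacelike 2-plane tangent to $\scri^+$, and it is orthogonal to $\hat k$. Its two null normals are $\hat k$ and the generator. So $\hat k'$ is not normal to $\Pi$, and some $Y\in\Pi$ has $\hat g(Y,\hat k')<0$. Because $w$ is a point of density, there are endpoints $q(w_i)$, with $w_i\in D$, that approach $q$ from the direction $Y$.

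Now take a point $b$ of $\gamma'$ shortly before $q$. Its future light cone is smooth at $q$, with normal $\hat k'$, and $Y$ points to the future side of the cone. Hence $b\ll q(w_i)$ for large $i$, contrary to (i).

Thus $y$ is one-to-one on $\Gamma_1$, and by time reversal so is $x$. For a Borel subset $A$ of $\Gamma_1$ in one chart, (ii) and the area formula give
\be
\frac1{4\pi}\int_Aj_+\,d^2w=\nu(y(A))=\mu(A)=\nu(x(A))=\frac1{4\pi}\int_Aj_-\,d^2w .
\ee
So $j_+=j_-$ almost everywhere on $\Gamma_1$, and we obtain $\Gamma_0$ by discarding a null set. \epf

\subsection{Proof of Theorem~\ref{thm:weighted}}

Existence is Lemma~\ref{lem:exist}, and the statements about pencils follow from Lemmas~\ref{lem:nofocal} and~\ref{lem:angle}. For $\gamma\in\Gamma_0$, put
\be
r^2=\frac{|\det J|}{j},\qquad J'J^{-1}=\frac{r'}{r}\,{\bf 1}+\sigma,\qquad|\sigma|^2={\rm tr}\,\sigma^2 .
\ee
The matrix $\sigma$ is symmetric and trace-free, and the Raychaudhuri equation reads
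\be
2\,\frac{r''}{r}=-R_{kk}-|\sigma|^2 .
\label{ray}
\ee

The Jacobi matrix of the same pencil in the metric $\hat g$ is $\hat J=\Omega J$. It is a smooth function of the affine parameter $s$ of $\hat g$, up to both endpoints. At an endpoint, $|\det\hat J|\,d^2w$ is the $\hat g$-area that the pencil cuts from $\scri^\pm$, which is $j\,d^2w$. So $\hat J$ is invertible on the closed interval, and $\hat r=\Omega r$ is smooth there and equals $1$ at both endpoints. With a dot for $d/ds=\Omega^{-2}d/d\lambda$, we have
\be
r'=\Omega\,\dot{\hat r}-\hat r\,\dot\Omega,\qquad\sigma=\Omega^2\hat\sigma ,
\ee
where $\hat\sigma$, the trace-free part of $\dot{\hat J}\hat J^{-1}$, is bounded. Since $d\Omega^{-1}/d\lambda=-\dot\Omega$, it follows that
\be
r\to\infty,\qquad r'\to\pm\omega_\pm\qquad\hbox{as }\lambda\to\pm\infty .
\label{limits}
\ee
Also $r''=O(\Omega^2)$ and $r|\sigma|^2=O(\Omega^3)$. By (\ref{ray}), $rR_{kk}=O(\Omega^2)$. As $d\lambda=\Omega^{-2}ds$, all the integrals in the theorem converge absolutely.

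Multiplying (\ref{ray}) by $r$ and integrating gives the equality in (\ref{weighted}). The inequality holds because $\omega_-+\omega_+\geq2$, by (\ref{norm}). Integrating (\ref{ray}) itself, with $r''/r=(r'/r)'+(r'/r)^2$, gives (\ref{plain}). The right side of (\ref{plain}) is strictly negative because $r$ is not constant. \epf

\subsection{Proof of Theorem~\ref{thm:area}}

Each $\gamma\in\Gamma_0$ begins in $O_-$ and ends in $O_+$. Let $\lambda_-$ be its first meeting with $W_-$ and $\lambda_+$ its last meeting with $W_+$, and write $r_\pm=r(\lambda_\pm)$. Since the exteriors are disjoint, $\lambda_-\leq\lambda_+$.

For $\lambda>\lambda_+$ we have $R_{kk}\geq0$, so $r''\leq0$ by (\ref{ray}), and $r'\geq\omega_+$ by (\ref{limits}). Therefore
\be
\int_{\lambda_+}^\infty\frac{r'^2}{r^2}\,d\lambda\geq\omega_+\int_{\lambda_+}^\infty\frac{r'}{r^2}\,d\lambda=\frac{\omega_+}{r_+} .
\label{tail}
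\ee
The same argument applies for $\lambda<\lambda_-$. With (\ref{plain}) and (\ref{norm}), this gives
\be
-\int R_{kk}\,d\lambda\geq\frac{2\omega_-}{r_-}+\frac{2\omega_+}{r_+}\geq\frac4{\sqrt{r_-r_+}} .
\label{pointwise}
\ee

We next show that
\be
\langle r_\pm^2\rangle\leq a_\pm^2 .
\label{meanarea}
\ee
Let $W$ be either mouth. The set $N\cap W$ is achronal. It is also compact, because $\Gamma$ is compact and $W$ stays away from $\scri^\pm$. The tangent spaces of $W$ are timelike, and so they differ from $k^\perp$. By Lemma~\ref{lem:c11} and the implicit function theorem, $N\cap W$ is thus covered by finitely many $C^1$ surfaces in $W$. Split it into finitely many disjoint Borel pieces $Z$, each of which lies in one surface and is met only by geodesics assigned to one chart.

On such a piece we can write $z=\gamma_{w(z)}(\lambda(z))$. By Lemma~\ref{lem:c11}, $w(z)$ and $\lambda(z)$ are Lipschitz if the pieces are small. They are therefore differentiable along $Z$ at almost every point. At such a point with $\gamma_{w(z)}\in\Gamma_0$, the chain rule shows that a vector $X$ tangent to the surface equals $J\,dw(X)$ modulo $k$. The area element of $Z$ is consequently
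\be
|\det J|\,|\det dw|=r^2j\,|\det dw| .
\ee
This remains true, with both sides zero, when $k$ is tangent to $W$. The area formula and (\ref{density}) give
\be
{\rm Area}(Z)\geq4\pi\int_{\Gamma_0}\ \sum_{z\in\gamma\cap Z}r^2(z)\,d\mu(\gamma).
\ee
Summing over the pieces, and keeping only the term $r_\pm^2$ for each geodesic, we obtain $4\pi\langle r_\pm^2\rangle\leq{\rm Area}(N\cap W_\pm)\leq4\pi a_\pm^2$. This is (\ref{meanarea}).

The Jensen and Cauchy--Schwarz inequalities now give
\be
\left\langle(r_-r_+)^{-1/2}\right\rangle\geq\langle r_-r_+\rangle^{-1/2}\geq(a_-a_+)^{-1/2},
\qquad\left\langle r_\pm^{-1}\right\rangle\geq a_\pm^{-1}.
\ee
Averaging (\ref{pointwise}) proves (\ref{main}) and (\ref{mainstat}). The ANEC integral is at most its mean on a set of positive $\mu$-measure, and this gives (\ref{mainT}). \epf

The energy condition was used only in (\ref{tail}), and it can be relaxed. Suppose that for almost every ray the integral of $r\max(-R_{kk},0)$ is at most $2\epsilon\,\omega_+$ over $\lambda>\lambda_+$ and at most $2\epsilon\,\omega_-$ over $\lambda<\lambda_-$, with $\epsilon<1$. Then (\ref{ray}) gives $|r'|\geq(1-\epsilon)\omega_\pm$ on these half-lines. Theorem~\ref{thm:area} therefore holds with its right sides multiplied by $1-\epsilon$.

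\section{Results and implications}
\label{sec:impl}

\subsection{The constant is optimal}

We now prove Theorem~\ref{thm:sharp}. The idea is that a long throat forces every achronal ray to be almost radial. Take
\be
g=-dt^2+dl^2+r^2(l)\,(d\theta^2+\sin^2\theta\,d\varphi^2),
\ee
with $r=a_--l$ for $l\leq0$ and $r=a_++l-L$ for $l\geq L$. For large $L$, choose $r$ to be smooth and convex, with constant slope of order $1/L$ on $[1/L,L-1/L]$. Then $|dr/dl|\leq1$ everywhere, and $\frac12\min a_\pm\leq r\leq\max a_\pm$ on $[0,L]$. The spacetime is globally hyperbolic. Its exteriors $l<0$ and $l>L$ are flat, and its mouths have radii $a_\pm$. An integration by parts gives
\be
\int\frac1r\frac{d^2r}{dl^2}\,dl=\int\frac1{r^2}\left(\frac{dr}{dl}\right)^2dl=\frac1{a_-}+\frac1{a_+}+O(1/L).
\label{radial}
\ee

A null geodesic from $\scri^-$ to $\scri^+$ has $\omega_\pm=dt/d\lambda=1$. If $\ell$ is its angular momentum, then $|dl/d\lambda|=\beta$, where $\beta=(1-\ell^2/r^2)^{1/2}$. An achronal geodesic sweeps through an angle of at most $\pi$, because points at angular separation $\pi$ are joined by a circle of rotated geodesics. The angle swept is $\int\ell r^{-2}d\lambda\geq\ell L/\max a_\pm^2$. Hence $\ell=O(1/L)$ and $\beta=1-O(1/L^2)$, uniformly over such geodesics. The null curvature is
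\be
R_{kk}=-\frac{1+\beta^2}{r}\frac{d^2r}{dl^2}+\frac{1-\beta^2}{r^2}\left[1-\left(\frac{dr}{dl}\right)^2\right],
\ee
and the second term is nonnegative. Using convexity and (\ref{radial}), we find
\be
-\int R_{kk}\,d\lambda\leq\int\left(\beta+\frac1\beta\right)\frac1r\frac{d^2r}{dl^2}\,dl=\frac2{a_-}+\frac2{a_+}+O(1/L).
\ee
This proves the theorem. \epf

\subsection{Topology of the domain of outer communications}
\label{sec:doc}

By (\ref{plain}), the ANEC on complete achronal geodesics is enough to forbid a causal curve between two distinct ends. The familiar covering argument~\cite{fsw,galloway} then gives both versions of topological censorship.

\begin{cor}
Let $M,g$ be globally hyperbolic, with a connected, simply connected, asymptotically flat end $E$, and let $\scri^\pm$ be the null infinities of $E$. Suppose that $\int R_{kk}\,d\lambda\geq0$ on each null geodesic from $\scri^-$ to $\scri^+$ whose lifts to the universal cover are achronal. Then:

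\noindent{\rm(A)} Every causal curve from $\scri^-$ to $\scri^+$ can be deformed, with fixed endpoints, into $E\cup\scri^-\cup\scri^+$.

\noindent{\rm(B)} If $M=I^+(\scri^-)\cap I^-(\scri^+)$, then $M$ is simply connected.
\end{cor}

\pf The universal cover is globally hyperbolic, and $E$ lifts to disjoint ends $E_\alpha$, one for each element of $\pi_1(M)$. A curve that violates (A) lifts to a causal curve between two different ends. The cover is then a traversable wormhole, and (\ref{plain}) contradicts the hypothesis.

Under the assumption in (B), the open sets $I^+(\scri^-_\alpha)\cap I^-(\scri^+_\alpha)$ therefore cover the universal cover and are pairwise disjoint. None is empty, by (c). Since the cover is connected, there is only one of them. \epf

The corollary needs neither the generic condition of Ref.~\cite{go} nor the half-geodesic condition of Refs.~\cite{gsww,cg}. This improvement uses only the fact that a pencil subtending a nonzero solid angle at infinity cannot have constant area. The full construction is needed for the size of the violation.

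The quantitative result also passes to the cover. Suppose that a causal curve threads a handle. Suppose also that the null energy condition holds in a region $O\supset E$ whose closure is connected and simply connected, and whose boundary is smooth and timelike with radius at most $a$. Here $4\pi a^2$ bounds the area of all the mouths together. Theorem~\ref{thm:area}, applied to two lifts of $O$, gives complete null geodesics through the handle with $\int T_{kk}\,d\lambda\leq-1/(2\pi Ga)$. They are achronal in the cover but need not be achronal in $M$. Long wormholes, such as that of Maldacena, Milekhin and Popov~\cite{mmp}, can in this way respect the achronal ANEC in $M$. They are still subject to the bound whenever its geometric hypotheses hold.

\subsection{Restrictions on wormhole size}

Theorem~\ref{thm:area} converts any lower bound on negative energy along the rays of $\Gamma$ into a restriction on geometry. Write $a=\sqrt{a_-a_+}$ and $\ell_p^2=\hbar G$.

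Suppose first that a bound of the kind proposed by Yurtsever~\cite{yurtsever} holds on these rays, in the form $\int T_{kk}\,d\lambda\geq-c\hbar/a^3$ with $c$ a constant. Then (\ref{mainT}) gives
\be
a\leq\sqrt{2\pi c}\ \ell_p .
\ee
Suppose instead that $T_{kk}\geq-c\hbar/r_m^4$ for some length $r_m$, and that $T_{kk}$ is negative only on a set of affine length at most $\Lambda$ on each ray. Then
\be
r_m^4\leq2\pi c\,\ell_p^2\,a\Lambda .
\ee
For $\Lambda\sim a$ this is the estimate $r_m^2\lesssim\ell_pa$ discussed in Ref.~\cite{fh}, where it is obtained from dimensional reasoning about the throat. Here the geometric half of the argument is a theorem, valid for wormholes of any shape and time dependence. The assumed bounds on $T_{kk}$ remain hypotheses. State-independent bounds along null geodesics can fail for test fields~\cite{fr03,uo}.

\subsection{Future problems}

We have used global hyperbolicity and a smooth null infinity. It would be useful to allow rougher asymptotics, and to find the corresponding inequality for asymptotically anti-de~Sitter ends, where infinity is timelike. For a handle with two mouths, our bound uses their combined area, and we do not know whether this is optimal.

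Flanagan and Wald~\cite{fw} found that, in perturbative semiclassical gravity, it is a transversely smeared ANEC that holds. Inequality (\ref{main}) is also a transverse average, but its weight $\mu$ is determined by the geometry and need not be smooth. A version with a controlled weight could be compared directly with such results. Finally, one can ask whether there is a similarly sharp form of classical chronology protection, bounding the violation needed to form closed timelike curves in a region of given size.

\end{document}
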